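\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ch}{\operatorname{ch}}

\title[Delta shocks in the cold ion limit]{Survival and break-up of delta shocks in the cold ion limit of the Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic entropy solutions of the one-dimensional Euler-Poisson system with Boltzmann electrons as the ion temperature tends to zero, after the pressureless flow has become singular. We prove that a delta shock of mass $\mu$ and speed $\sigma$, between the states $(\rho_\pm,u_\pm)$, survives in the limit if
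\[
\mu<\sqrt{2\rho_-}\,(u_--\sigma)+\sqrt{2\rho_+}\,(\sigma-u_+),
\]
and breaks up at once if the opposite strict inequality holds. It follows that the entropy solutions converge to the sticky particle solution beyond the first shock-type blow-up, and for as long as that solution is piecewise regular and obeys the inequality. We also exhibit smooth data for which the sticky particle solution is not the limit.
\end{abstract}

\maketitle

\section{Introduction}

In the standard fluid description of ion waves, the electrons are taken to be in Boltzmann equilibrium. The ion density $\rho$, the ion velocity $u$ and the electric potential $\phi$ then satisfy
\begin{equation}\label{EP}
\left\{
\begin{array}{l}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2+\kappa\rho)_x=-\rho\phi_x,\\
-\phi_{xx}=\rho-e^\phi.
\end{array}
\right.
\end{equation}
We take $x\in\T=\R/\mathbb{Z}$ and $\int_\T\rho\,dx=1$. The parameter $\kappa$ is the ion temperature measured in units of the electron temperature. It is often small and is then set to zero. The passage $\kappa\to0$ is called the \emph{cold ion limit}.

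Smooth solutions of the pressureless model can blow up in finite time, with unbounded density \cite{BCK,BKK}. From then on one expects Dirac masses in $\rho$, known as \emph{delta shocks}, and a rule is needed to continue the flow. The customary rule is that colliding particles stick together \cite{ERS,BG,NS}. For repulsive forces this idea leads to several inequivalent dynamics \cite{BGSW,CG}, and limits of sticky solutions need not be sticky \cite{Bi}. For $\kappa>0$, in contrast, the flow continues as an entropy solution with bounded density \cite{Ni,CP}. It is natural to let the cold ion limit decide which delta shocks are physical.

For the Euler equations with no electric field, Li \cite{Li} and Chen and Liu \cite{CL} obtained delta shocks as vanishing pressure limits of Riemann solutions, and continuous solutions were treated in \cite{PW}. For \eqref{EP}, the closest result is due to Bae, Moon and Woo \cite{BMW}. They proved that the peaked solitary waves converge as $\kappa\to0$, although their densities become unbounded. (Periodic peaked waves are constructed in \cite{GHHR}.) These waves are given by an ODE, and their limit contains no Dirac mass. We know of no published result on the cold ion limit of the Cauchy problem after a delta shock has formed.

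In this paper we determine which delta shocks survive in that limit. Without a field, the usual admissibility condition is $u_->\sigma>u_+$. In a plasma this is not enough. The ions in a delta shock repel each other, and only the pressure of the incoming flow holds them together. We find the exact threshold, and we use it to justify the cold ion limit beyond the blow-up time.

\subsection{Main results}
We use the mass coordinate $m$. Let $\K$ be the set of nondecreasing functions $X$ on $\R$ with $X(m+1)=X(m)+1$. All $L^p$ norms are taken over one period. For $X\in\K$, let $\rho$ be the image in $\T$ of the Lebesgue measure on $(0,1)$ under $X$. Let $\phi$ solve the Poisson equation in \eqref{EP}, and put
\begin{equation}\label{force}
F[X](m)=m-G(X(m)),\qquad G'=e^\phi,\qquad \int_0^1F[X]\,dm=0.
\end{equation}
The last condition fixes the additive constant in $G$. If $\rho$ is bounded, then $F[X]=-\phi_x\circ X$. With $u=X_t$ and $w=X_m=1/\rho$, the system \eqref{EP} becomes
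\begin{equation}\label{Lag}
w_t-u_m=0,\qquad u_t+p_m=F[X],\qquad p=\kappa/w .
\end{equation}

An \emph{entropy solution} is a global weak solution of \eqref{Lag}, with $u,w,1/w$ bounded on bounded time intervals, such that $\eta_t+q_m\le\eta_uF[X]$ for all convex entropy pairs $(\eta,q)$. The weak formulations include the initial data. This is equivalent to the Eulerian notion \cite{Wa}. Such solutions are constructed from $BV$ data by Glimm's scheme; see \cite{Ni}, and \cite{CP} for \eqref{EP} on the line. We do not use the construction, and our results hold for any choice of entropy solutions.

Throughout, $X^\kappa$ are entropy solutions with $0<\kappa\le1$, whose data satisfy
\begin{equation}\label{data}
X_0^\kappa\to X_0,\quad u_0^\kappa\rightharpoonup u_0\quad\text{in }L^2,\qquad |u_0^\kappa|+\sqrt\kappa\log\rho_0^\kappa\le A_0
\end{equation}
as $\kappa\to0$. This covers any fixed data with $u_0,\rho_0,1/\rho_0$ bounded, and it also allows Dirac masses in the limiting data. A \emph{cold ion limit} is a limit of $X^\kappa$ in $C_{loc}([0,\infty);L^2)$ along a sequence $\kappa\to0$. Such convergence implies that $\rho^\kappa$ converges in the Wasserstein distance and that $\phi^\kappa$ converges uniformly (Lemma \ref{Lforce}). A \emph{cluster} of $X\in\K$ is the closure of a maximal open interval on which $X$ is constant. Clusters correspond to the Dirac masses of $\rho$.

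\begin{proposition}\label{Pcoll}
Every sequence $\kappa\to0$ has a subsequence along which $X^\kappa$ converges to a cold ion limit $X$. At each time $t$, the limit has a right derivative $u(t)$ and a left derivative $u^-(t)$, weakly in $L^2$, where $u^-(0):=u_0$. They have primitives $U$, $U^-$ in $m$ which obey the following \emph{collision law}: on each cluster of $X(t)$, $U$ is the convex envelope of $U^-$, and $U=U^-$ outside the interiors of the clusters.
\end{proposition}

Thus all collisions are perfectly inelastic. We call $(X(t),u(t))$ the \emph{state} at time $t$.

\begin{defi*}
A state $(X,u)$ is \emph{regular} if $X$ is continuous, has finitely many clusters per period (possibly none), and the following hold:
\begin{enumerate}
\item[(i)] between the clusters, $X$ and $u$ are $C^1$ up to the endpoints, and $u_m<0$ wherever $X_m=0$;
\item[(ii)] on each cluster $[a^-,a^+]$, $u$ equals a constant $\sigma$. The outer limits $u_\pm$ of $u$ and $1/\rho_\pm$ of $X_m$ at $a^\pm$ satisfy $u_->\sigma>u_+$ and $0<\rho_\pm<\infty$.
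\end{enumerate}
The \emph{mass} of the cluster is $\mu=a^+-a^-$, and its \emph{critical mass} is
\begin{equation}\label{crit}
\mu_*=\sqrt{2\rho_-}\,(u_--\sigma)+\sqrt{2\rho_+}\,(\sigma-u_+).
\end{equation}
\end{defi*}

The zeros of $X_m$ in (i) are points at which new delta shocks are born. Our first theorem gives the threshold.

\begin{theorem}\label{T1}
Let $X$ be a cold ion limit whose state at time $t_0$ is regular. Then there are $h,\mu_0,c>0$ such that the following hold for $t_0<t\le t_0+h$ and for each cluster $[a^-,a^+]$ of $X(t_0)$. The function $X(t)$ takes constant values $x^-(t)$ on $(a^-,a^-+\mu_0)$ and $x^+(t)$ on $(a^+-\mu_0,a^+)$. Moreover:
\begin{enumerate}
\item if $\mu<\mu_*$, then $x^+(t)=x^-(t)$, so that the cluster stays together;
\item if $\mu>\mu_*$, then $x^+(t)-x^-(t)\ge c(t-t_0)^2$.
\end{enumerate}
\end{theorem}

Let $\Pi$ be the $L^2$ projection onto $\K$. Following \cite{NS,BGSW}, we define the \emph{sticky solution} $\bar X$ by the projection formula
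\begin{equation}\label{sticky}
\bar X(t)=\Pi\Big(X_0+tu_0+\int_0^t(t-r)F[\bar X(r)]\,dr\Big).
\end{equation}
This equation has a unique global solution (Lemma \ref{Lproj}). The second theorem concerns the convergence of the whole family $X^\kappa$.

\begin{theorem}\label{T2}
\begin{enumerate}
\item Suppose that, for each $t\in[0,T_1)$, $\bar X$ has a weak left derivative (equal to $u_0$ if $t=0$), and that the collision law then yields a regular state with $\mu<\mu_*$ for all clusters. Then $X^\kappa\to\bar X$ in $C([0,T_1];L^2)$ as $\kappa\to0$.
\item Let $X$ solve $X_{tt}=F[X]$ with data $(X_0,u_0)$, where $X,X_t\in C([0,T_*];C^1)$ and $X_m>0$ for $t<T_*$. Suppose that the zero set of $X_m(T_*)$ is nonempty and contains no interval, and that $X_{tm}(T_*)<0$ on it. Then there is $h>0$ such that $X^\kappa\to\bar X$ in $C([0,T_*+h];L^2)$. The limiting density contains a Dirac mass for $T_*<t\le T_*+h$.
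\item For every $T>0$ there are smooth data with positive density for which no sequence of entropy solutions with $\kappa\to0$ converges to $\bar X$ in $C([0,T];L^2)$.
\end{enumerate}
\end{theorem}

In (2), $T_*$ is the blow-up time of the density, and $X_{tm}\le0$ holds automatically at the zeros of $X_m(T_*)$. The strict inequality describes blow-up of shock type. Equality is what occurs at the crest of the pressureless peaked wave of \cite{BMW}.

\begin{remark}[Transition layer]\label{R1}
The threshold has a formal explanation, which is not used in the proofs. The analysis of the layer at the crest in \cite{BMW} rests on the fact that $c^2/\rho+\kappa\rho+e^\phi-\phi_x^2/2$ is constant along a wave of speed $c$. Apply this balance to the thin layer which resolves a delta shock. There the first term is negligible, $e^\phi$ is nearly constant, and $-\phi_x=m+\text{const}$. So the pressure $P=\kappa\rho$ satisfies $P_{mm}=1$, and an acceleration of the layer does not change this. At the edges, $P$ equals the ram pressure $P_\pm=\rho_\pm(u_\pm-\sigma)^2$. Hence
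\[
P=\theta_-P_-+\theta_+P_+-\theta_+\theta_-\mu^2/2,\qquad \theta_+=\frac{m-a^-}{\mu}=1-\theta_-.
\]
A gas cannot sustain a negative pressure, and $P\ge0$ holds exactly when $\mu\le\mu_*$.
\end{remark}

\begin{remark}
We do not decide the borderline case $\mu=\mu_*$. Nor do we prove that the limit is independent of the subsequence after a break-up, or after a state that is not regular. Uniqueness for inelastic dynamics under unilateral constraints is delicate even in finite dimensions \cite{Ba}.
\end{remark}

\subsection{Strategy of the proof}
Part of our argument resembles the mechanism behind the cold ion limit in \cite{BMW}. There the density is unbounded as $\kappa\to0$, but it cannot pass the sonic value $c/\sqrt\kappa$. The term $\kappa\log\rho$ in Bernoulli's law is therefore uniformly small. The limit is then obtained by compactness, by separate estimates inside and outside the layer, and by uniqueness for the pressureless problem.

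For the Cauchy problem, the Riemann invariants replace the sonic bound and give $\kappa\log\rho\le C\sqrt\kappa$. The pressure in a layer need not be small, but the layer can store almost no energy. We convert this into a comparison principle (Proposition \ref{Pcomp}) by testing the energy inequality with a primitive of the solution itself. The passage to the limit uses half-relaxed limits, as in \cite{BP}. The use of primitives and convex envelopes goes back to \cite{BG,NS}, and a nonnegative pressure acting only on a congested set appears in \cite{BBCR}.

The comparison principle is applied with two barriers. The first shows that the outer shells of a cluster remain rigid, whatever happens in its core, and this determines the rate of accretion. The second is a rigorous version of the parabola in Remark \ref{R1}, and it controls the core.

Section 2 contains the uniform bounds, the comparison principle and the proof of Proposition \ref{Pcoll}. Theorem \ref{T1} is proved in Section 3, and Theorem \ref{T2} in Section 4. Two auxiliary lemmas on $F$ and $\Pi$ are placed in Section 5.

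\section{Cold ion limits and a comparison principle}

We fix a time $T$ larger than all times under consideration. Constants $C$ do not depend on $\kappa$. We write $F=F[X(t)]$ and $\F=\int_0^mF\,dm'$. By Lemma \ref{Lforce}, $|F|\le1$ and $m-F$ is nondecreasing in $m$.

\subsection{Uniform bounds}

\begin{lemma}\label{Lbound}
Let $A=A_0+T$ and $\E=\kappa\log\rho$. On $[0,T]$, the entropy solutions satisfy
\begin{equation}\label{bounds}
\E\le A\sqrt\kappa,\qquad \int_0^1\max(-\E,0)\,dm\le\kappa,\qquad \|(|u|-A)_+\|_{L^2}\le C\sqrt\kappa,
\end{equation}
and $\int_0^T\!\int_0^1p\,dm\,dt\le C$.
\end{lemma}

\begin{proof}
The entropies of \eqref{Lag} are the solutions of $\eta_{ww}=\kappa w^{-2}\eta_{uu}$. We use the family $\eta=\exp(\beta u-\alpha\log w)$, where $\alpha>0$ and $\alpha(\alpha+1)=\kappa\beta^2$; compare \cite{HW}. These functions are convex. Since $|F|\le1$, we get $\int_0^1\eta(t)\,dm\le e^{|\beta|t}\int_0^1\eta(0)\,dm$. Take the power $1/|\beta|$ and let $\beta\to\pm\infty$, so that $\alpha/|\beta|\to\sqrt\kappa$. This gives
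\[
|u|-\sqrt\kappa\log w\le A.
\]
As $\int_0^1w\,dm=1$, the bounds \eqref{bounds} follow.

The function $X-m$ is periodic with oscillation at most $1$, and its mean is bounded. Using it as a test function in the momentum equation, we find
\[
\frac{d}{dt}\int_0^1u\,(X-m)\,dm=\int_0^1\big(u^2+(X-m)F+\kappa-p\big)\,dm .
\]
Integration in time gives the bound on $p$.
\end{proof}

By \eqref{Lag}, there are locally Lipschitz functions $U^\kappa,W^\kappa$, vanishing at $(0,0)$, with
\begin{equation}\label{pot}
U^\kappa_m=u^\kappa,\qquad U^\kappa_t=\F^\kappa-p^\kappa,\qquad W^\kappa_m=X^\kappa,\qquad W^\kappa_t=U^\kappa .
\end{equation}
By Lemma \ref{Lbound}, $U^\kappa$ is locally bounded uniformly in $\kappa$. The functions $X^\kappa$ are locally bounded, monotone in $m$, and equi-Lipschitz in $t$ with values in $L^2$. Along a subsequence, which we now fix, we therefore have $X^\kappa\to X$ in $C([0,T];L^2)$. Also $W^\kappa\to W$ and $\F^\kappa\to\F$ locally uniformly. A diagonal argument makes this hold for all $T$.

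The limit satisfies $W_m=X$ and $|X_t|\le A$. It is convex in $m$, and since $p^\kappa\ge0$,
\begin{equation}\label{conc}
W(t,m)-\int_0^t(t-r)\F(r,m)\,dr\quad\text{is concave in }t .
\end{equation}
So the one-sided derivatives $U=\partial_t^+W$ and $U^-=\partial_t^-W$ exist. We set $U^-(0,m)=\int_0^mu_0\,dm'$. Both functions are $A$-Lipschitz in $m$, and $U\le U^-$. Their $m$-derivatives are the weak one-sided derivatives $u,u^-$ of $X$. Locally uniformly in $m$, we have $U(t')\to U(t)$ as $t'\searrow t$, and $U(t')\to U^-(t)$ as $t'\nearrow t$.

Finally, $U^\kappa(t)\ge(W^\kappa(t+h)-W^\kappa(t))/h-Ch$ for $h>0$. Hence
\begin{equation}\label{liminf}
\liminf_{\kappa\to0} U^\kappa(t^\kappa,m^\kappa)\ge U(t,m)\quad\text{whenever }(t^\kappa,m^\kappa)\to(t,m).
\end{equation}

\subsection{The comparison principle}
For $\lambda\ge0$ put $V=U+\lambda W$, and define $V^-$ and $V^\kappa$ in the same way. Then
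\[
V^\kappa_t=R^\kappa-p^\kappa,\qquad R^\kappa:=\lambda U^\kappa+\F^\kappa=\lambda V^\kappa-\lambda^2W^\kappa+\F^\kappa .
\]
The next result says that, in the limit, the pressure cannot push $V$ through a convex barrier.

\begin{proposition}\label{Pcomp}
Let $Q=\{t_0\le t\le t_1,\ m^-(t)\le m\le m^+(t)\}$, where $m^-<m^+$ are continuous. Let $\psi$ be continuous on $Q$, convex in $m$ and Lipschitz in $t$, and suppose that
\begin{equation}\label{sub}
\psi_t\le\lambda\psi-\lambda^2W+\F\quad\text{a.e. in }Q.
\end{equation}
If $\psi\le V$ on the bottom and on the sides of $Q$, then $\psi\le V$ in $Q\cap\{t<t_1\}$. When $t_0=0$, it suffices on the bottom that $\psi\le V^-$.
\end{proposition}

\begin{proof}
\textit{Step 1: a strict barrier.} Let $\delta>0$ and $K=4+\max_Qm^2$. Replace $\psi$ by
\[
\psi+\delta m^2-K\delta e^{(\lambda+1)(t-t_0)}.
\]
Then $\psi-\delta m^2$ is convex in $m$, and the boundary inequalities hold with a margin $4\delta$. Also $\psi_t\le B-4\delta$, where $B$ is the right side of \eqref{sub} for the new $\psi$. It is enough to show that $V^\kappa>\psi$ in $Q$ for small $\kappa$. Indeed, we can then average over $[t,t+h]$ and let $\kappa$, $h$ and $\delta$ tend to zero in this order.

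By \eqref{liminf} and \eqref{data}, there is $d>0$ such that, for small $\kappa$, we have $V^\kappa\ge\psi+\delta$ on the bottom and within distance $d$ of the sides. Choose $r<\min(1,d)/2$, independent of $\kappa$, with two properties. The oscillation of $B$ on sets of diameter $3r$ is at most $\delta$, and
\begin{equation}\label{rsmall}
\sqrt{2r}\,\|R^\kappa_m(t)\|_{L^2}\le\delta/4 .
\end{equation}
This is possible because $R_m^\kappa=\lambda u^\kappa+F^\kappa$ is bounded in $L^2$.

\textit{Step 2: a first contact point.} Suppose that $V^\kappa=\psi$ at a point $(t_*,m_*)$, with $t_*$ minimal. The box
\[
Q'=[\max(t_0,t_*-r),t_*]\times[m_*-r,m_*+r]
\]
lies in $Q$, and $V^\kappa\ge\psi$ on it. Let $\gamma=B(t_*,m_*)-2\delta$. For small $\kappa$ we have in $Q'$
\begin{equation}\label{slack}
\psi_t\le\gamma-\delta,\qquad S:=R^\kappa-\gamma\ge\delta/2 .
\end{equation}
Let $\beta$ be a subgradient of $\psi(t_*,\cdot)$ at $m_*$. It is bounded independently of $\kappa$. Set
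\[
\ell=\psi(t_*,m_*)+\beta(m-m_*)+\gamma(t-t_*)+\delta r^2,\qquad Z=\ell-V^\kappa .
\]
By convexity and \eqref{slack},
\[
\psi\ge\ell-\delta r^2+\delta(m-m_*)^2+\delta(t_*-t)\quad\text{in }Q'.
\]
Therefore $Z\le0$ on the sides and on the bottom of $Q'$. (If the bottom is at time $t_0$, use $V^\kappa\ge\psi+\delta$ there.) On the other hand, $Z(t_*,m_*)=\delta r^2$.

\textit{Step 3: the energy inequality.} We drop the superscript $\kappa$. Put $\omega=\lambda X-\beta$ and $y=u+\omega$, so that $Z_m=-y$ and $Z_t=p-S$. The energy $u^2/2+\E$ is a convex entropy, $\omega$ is Lipschitz, and $pX_m=\kappa$. Thus
\begin{gather*}
(u^2/2+\E)_t+(pu)_m\le uF,\qquad (\omega^2/2)_t=\lambda u\omega,\\
(u\omega)_t+(p\omega)_m=\omega F+\lambda u^2+\lambda\kappa .
\end{gather*}
The sum of these relations is
\[
(y^2/2+\E)_t+(py)_m\le yR_m+\lambda\kappa .
\]
We test it on $Q'$ with the Lipschitz function $Z_+$. For a.e.\ $t$, integrating up to time $t$, we obtain
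\[
\int Z_+\Big(\frac{y^2}2+\E\Big)dm\le\iint_{\{Z>0\}}\Big(-(p+S)\frac{y^2}2+ZyR_m+(p-S)\E+\lambda\kappa Z\Big).
\]
At each time, $\sup Z_+\le\sqrt{2r}\,\|y\mathbf 1_{\{Z>0\}}\|_{L^2}$. By \eqref{rsmall} and \eqref{slack}, the first term on the right therefore absorbs the second. The functions $S$ and $Z$ are bounded uniformly in $\kappa$. So Lemma \ref{Lbound} bounds the remaining terms from above by $C\sqrt\kappa$, and it gives $\int Z_+\E\,dm\ge-C\kappa$. We conclude that
\[
\int Z_+Z_m^2\,dm\le C\sqrt\kappa .
\]
Hence $Z_+^{3/2}\le C\kappa^{1/4}$ for a.e.\ $t$, and then on all of $Q'$ by continuity. For small $\kappa$ this contradicts $Z(t_*,m_*)=\delta r^2$.
\end{proof}

\subsection{Proof of Proposition \ref{Pcoll}}
Only the collision law remains to be shown. Fix $t_0\ge0$ and $\lambda\ge1$. We claim that, for affine functions $\ell(m)$,
\begin{equation}\label{jump}
\ell\le V^-(t_0)\ \text{ on }\R\quad\Longrightarrow\quad \ell\le V(t_0)\ \text{ on }\R .
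\end{equation}
Since $W$ grows quadratically in $m$, we have $V(t,\pm M)\ge\ell(\pm M)$ for all large $M$ and all $t\le T$. Given $\delta\in(0,1)$, take $t'<t_0$ so close to $t_0$ that $V(t')\ge\ell-\delta$ on $[-M,M]$. If $t_0=0$, take $t'=0$ instead. The function $\psi=\ell-\delta-K(t-t')$ satisfies \eqref{sub} on $[t',t'+1/(2\lambda)]\times[-M,M]$, for a large $K$ independent of $t'$ and $\delta$. We apply Proposition \ref{Pcomp} and let $t'\to t_0$ and $\delta\to0$. This proves \eqref{jump}.

Let $\ell_0$ be a supporting line of $W(t_0)$, and let $I$ be its contact set, which is a point or a cluster. If $\ell_1$ is affine and $\ell_1<U^-(t_0)$ on $I$, then $\ell_1+\lambda\ell_0\le V^-(t_0)$ on $\R$ for large $\lambda$. By \eqref{jump}, $\ell_1\le U(t_0)$ on $I$. So $U(t_0)$ is at least the convex envelope of $U^-(t_0)|_I$.

Conversely, $U(t_0)\le U^-(t_0)$, and $U(t_0)$ is convex on $I$ as the limit of $(W(t_0+h)-\ell_0)/h$. Hence $U(t_0)$ equals that envelope. In particular, $U(t_0)=U^-(t_0)$ at the endpoints of $I$. Every $m$ belongs to some such $I$, and the collision law follows. \qed

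\section{Behavior of the clusters}

In this section the state at time $t_0$ is regular. We denote it by $(X_\circ,u_\circ)$, and we measure time from $t_0$. The \emph{free flow} is the motion under the actual force $F$ without pressure:
\begin{equation}\label{free}
W_f=W(0)+tU(0)+\int_0^t(t-r)\F\,dr,\qquad U_f=\partial_tW_f .
\end{equation}
Its position and velocity are
\[
Y=\partial_mW_f=X_\circ+tu_\circ+\int_0^t(t-r)F\,dr,\qquad v=\partial_mU_f=u_\circ+\int_0^tF\,dr .
\]
We set $D=W_f-W$ and $\Lambda=\partial_t^+D=U_f-U$. These functions are periodic in $m$ and vanish at $t=0$. By \eqref{conc}, $\Lambda$ is nondecreasing in $t$, and so $D\ge0$.

Let $C_\circ=1+\sup(|X_\circ'|+|u_\circ'|)$, where the supremum is taken between the clusters. All jumps of $u_\circ$ are downward, and $F_m\le1$. For $t\le1$ we thus have, in the sense of measures,
\begin{equation}\label{semi}
Y_m\le X_\circ'+tu_\circ'+t^2/2\le C_\circ,\qquad v_m\le C_\circ .
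\end{equation}
No lower bounds are available at this stage.

For each cluster we put
\[
j_-=u_--\sigma,\qquad j_+=\sigma-u_+,\qquad P_\pm=\rho_\pm j_\pm^2 .
\]
We fix $\mu_0>0$ such that $\mu_0\le\mu/3$ and $2\sqrt{C_\circ}\,\mu_0\le j_\pm$ for all clusters. A \emph{window} is the closed interval between two consecutive clusters, extended by $\mu_0$ into each of them. If there are no clusters, we use the single window $[0,2]$.

Given an interval $[m',m'']$, we write $\ch f$ for the affine function which agrees with $f$ at its endpoints. Since $F_m\le1$,
\begin{equation}\label{chF}
\ch\F-\F\le\tfrac12(m-m')(m''-m)\quad\text{on }[m',m''].
\end{equation}
The reflection $(m,X)\mapsto(-m,-X)$ allows us to treat only one side of each cluster or interval.

\subsection{Rigidity of the outer shells}

\begin{lemma}\label{Ldip}
Let $J$ be a window. Let $t,s\ge0$, with $\tau=t+s$ positive and small. Suppose that an affine function lies below $W_f(t)+sU_f(t)$ in the interior of $J$. Then it does not touch this function at any interior point of $J$ which belongs to a cluster of $X_\circ$.
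\end{lemma}

\begin{proof}
Suppose it touches at $m_*\in(a^+-\mu_0,a^+]$. Its slope is then at least $z(m_*-0)$, where
\[
z=Y+sv=X_\circ+\tau u_\circ+\int_0^t(\tau-r)F\,dr .
\]
Let $d=\tau j_+/C_\circ$. For $m_*<m<a^++d$ we have
\[
z(m)-z(m_*-0)\le\frac{\tau^2}2(m-m_*)+\mathbf 1_{\{m>a^+\}}\big(C_\circ(m-a^+)-\tau j_+\big).
\]
We integrate this inequality. At $a^++d$, the difference between $W_f+sU_f$ and the affine function is at most
\[
\frac{\tau^2}4(\mu_0+d)^2-\frac{\tau^2j_+^2}{2C_\circ}.
\]
By the choice of $\mu_0$ this is negative for small $\tau$, which is a contradiction.
\end{proof}

The next lemma is the main step. It shows that, within a window, particles which have felt any pressure remain stuck to their neighbors.

\begin{lemma}\label{Lshell}
There is $h>0$, depending only on $(X_\circ,u_\circ)$ and the constants in Lemma \ref{Lbound}, with the following property. For $t\le h$ and every window $J$, the function $W(t)$ is locally affine on $\{D(t)>0\}\cap\operatorname{int}J$.
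\end{lemma}

\begin{proof}
\textit{Step 1: the barrier.} Let $\lambda$ be large, and let $\delta>0$ be small. At the two endpoints of $J$ define
\[
\hat\Lambda(t)=\frac1\delta\int_t^{t+\delta}\Lambda(r)\,dr,\qquad \hat D(t)=\int_0^t\hat\Lambda(r)\,dr .
\]
There $\hat\Lambda$ is Lipschitz and nondecreasing in $t$, and
\begin{equation}\label{hat}
\Lambda\le\hat\Lambda\le C,\qquad D\le\hat D\le D+C\delta,\qquad \hat D\le t\hat\Lambda .
\end{equation}
In the interior of $J$ set $\hat\Lambda=\hat D=0$. Put $\hat U=U_f-\hat\Lambda$ and $\hat W=W_f-\hat D$, and let $\psi(t)$ be the convex envelope of $\hat U+\lambda\hat W$ on $J$. Then $\psi$ is continuous, and it is Lipschitz in $t$. Moreover, $\psi\le V$ at $t=0$ and at the endpoints of $J$.

We call the closure $[m',m'']$ of a component of $\{\psi(t)<\hat U+\lambda\hat W\}$ a \emph{segment}, and we write $L=m''-m'$. On a segment, $\psi=\ch\hat U+\lambda\ch\hat W$. Values of $Y$, $v$ and $F$ at $m''$ will mean left limits. If $m''$ is interior to $J$, then by \eqref{semi} $\psi$ is tangent to $U_f+\lambda W_f$ at $m''$. Hence
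\begin{equation}\label{j}
j:=(\ch\hat U)'-v(m'')=\lambda\big(Y(m'')-(\ch\hat W)'\big).
\end{equation}

\textit{Step 2: the flow is compressive on every segment.} Let $\tau=t+1/\lambda$. We claim that if $\tau$ is small, then every segment has the following property, possibly after reflection: $m''$ is interior to $J$, and there is $\nu\ge1/\lambda$ with
\begin{equation}\label{nu}
j\ge\nu L,\qquad Y_m\le\nu^2\ \text{ on }(m',m'').
\end{equation}

We first estimate $j$ from below. Let $[f]$ denote $f(m'')$ minus the mean of $f$ over the segment. Put $\Gamma=m-F$, so that $[\Gamma]\ge0$. The two expressions in \eqref{j} give
\begin{align*}
j&=\frac{\hat\Lambda(m')}L-[u_\circ]-\frac{tL}2+\int_0^t[\Gamma]\,dr,\\
\frac j\lambda&=-\frac{\hat D(m')}L+[X_\circ]+t[u_\circ]+\frac{t^2L}4-\int_0^t(t-r)[\Gamma]\,dr .
\end{align*}
Add $t$ times the first line to the second, and use \eqref{hat}. We obtain $\tau j\ge[X_\circ]-t^2L/4$. Together with the first line, this yields
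\begin{equation}\label{jlow}
j\ge\max\big(-[u_\circ],\,[X_\circ]/\tau\big)-tL .
\end{equation}

Now suppose that the claim fails for a sequence of segments with $\tau\to0$. We have $|\psi/\lambda-W(0)|\le C\tau$. So, along a subsequence, the segments converge to a point or to a subinterval of a cluster. By Lemma \ref{Ldip} with $s=1/\lambda$, no endpoint interior to $J$ belongs to a cluster. Up to reflection, $m''$ is therefore interior to $J$, and one of the following cases occurs.
\begin{enumerate}
\item[(a)] We have $m'=a^+-\mu_0$ and $m''\searrow a^+$. Then $-[u_\circ]\to j_+$ and $L\to\mu_0$. So \eqref{nu} holds with $\nu=\sqrt{C_\circ}$.
\item[(b)] The segments avoid the clusters and shrink to a point at which $X_\circ'>0$ (at the edge of a cluster we mean the outer derivative). Then $[X_\circ]\ge cL$. So \eqref{nu} holds with $\nu=\sqrt{C_\circ}$.
\item[(c)] The segments avoid the clusters and shrink to a point $m_*$ with $X_\circ'(m_*)=0$, and hence $u_\circ'(m_*)<0$. Then $-[u_\circ]/L\to|u_\circ'(m_*)|/2$, and $Y_m\le o(1)$ on the segments by \eqref{semi}. So \eqref{nu} holds with $\nu=|u_\circ'(m_*)|/4$.
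\end{enumerate}
Each case gives a contradiction, which proves the claim. The required smallness of $\tau$ depends only on the state and on $C$. We choose $h$ such that the claim holds for $t\le2h$ and $\lambda\ge1/h$.

\textit{Step 3: the differential inequality.} Let $\psi$ and $\hat\Lambda$ be differentiable in time at the point considered. If $\psi=U_f+\lambda W_f$ at this point, then
\[
\psi_t=\F+\lambda U_f=\lambda\psi-\lambda^2W_f+\F\le\lambda\psi-\lambda^2W+\F .
\]
Otherwise $m$ lies in a segment. With the endpoints frozen, $\ch(\hat U+\lambda\hat W)$ is an upper bound for $\psi$ at all times, and equality holds at time $t$. Since $\hat\Lambda_t\ge0$, it follows that $\psi_t\le\ch\F+\lambda\ch\hat U$. Thus
\begin{equation}\label{defect}
\psi_t-(\lambda\psi-\lambda^2W+\F)\le\ch\F-\F-\lambda^2\Theta,\qquad\Theta:=\ch\hat W-W .
\end{equation}
The function $\Theta$ is concave, and $\Theta(m')\ge-C\delta$ by \eqref{hat}. Let $k=(m''-m)/(\lambda\nu)$, so that $m\le m''-k$. Using $W\le W_f$, \eqref{j} and \eqref{nu}, we get
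\[
\Theta(m''-k)\ge\frac{kj}\lambda-\frac{\nu^2k^2}2\ge\frac{k\nu L}{2\lambda}=\frac{(m''-m)L}{2\lambda^2}.
\]
By concavity,
\[
\Theta(m)\ge\frac{(m-m')(m''-m)}{2\lambda^2}-C\delta .
\]
In view of \eqref{chF}, the right side of \eqref{defect} is at most $C\lambda^2\delta$. Consequently, $\psi-C\lambda^2\delta\,te^{\lambda t}$ satisfies \eqref{sub} on $[0,2h]\times J$.

\textit{Step 4: conclusion.} Proposition \ref{Pcomp} gives $U+\lambda W\ge\psi-C\lambda^2\delta\,te^{\lambda t}$ for $t\le h$. Let $\tilde W(t)$ be the convex envelope on $J$ of the function which equals $W_f(t)$ in the interior and $W(t)$ at the endpoints. By \eqref{hat}, $\psi/\lambda\ge\tilde W-C\delta-C/\lambda$. We let $\delta\to0$ and then $\lambda\to\infty$, and we obtain $W\ge\tilde W$. The reverse inequality holds because $W$ is convex and $W\le W_f$. So $W=\tilde W$, and $\tilde W$ is locally affine where it is less than $W_f$.
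\end{proof}

\subsection{The accretion fronts}
From now on we decrease $h$ as needed. The symbol $o(1)$ denotes quantities which tend to zero with $h$, uniformly for $t\le h$.

\begin{lemma}\label{Lfront}
For each cluster there are Lipschitz functions $m^\pm(t)$ on $[0,h]$ with
\begin{equation}\label{speed}
m^\pm(0)=a^\pm,\qquad \dot m^\pm=\pm\rho_\pm j_\pm+o(1),
\end{equation}
such that the following hold. The function $X(t)$ takes constant values $x^-(t)$ on $(m^-(t),a^-+\mu_0)$ and $x^+(t)$ on $(a^+-\mu_0,m^+(t))$. We have $D=\Lambda=0$ at $m^\pm(t)$, and
\begin{equation}\label{Dedge}
D(t,a^\pm)=\tfrac12t^2\big(P_\pm+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
At a zero of $D(t)$, the convex function $W$ touches the semiconcave function $W_f$ from below. So both are differentiable there, and $X=Y$. By Lemma \ref{Lshell} and \eqref{semi}, $X(t)$ is therefore $C_\circ$-Lipschitz inside each window. By Lemma \ref{Lforce}, $F$ is uniformly Lipschitz there as well. Hence
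\begin{equation}\label{Ym}
Y_m=X_\circ'+O(t)\quad\text{between the clusters.}
\end{equation}

Let $t>0$. A supporting line of $W(t)$ lies below $W_f(t)$. So Lemma \ref{Ldip} with $s=0$ shows that $D(t)>0$ on $(a^+-\mu_0,a^+]$. Let $m^+(t)$ be the first zero of $D(t)$ to the right of $a^+$. By Lemma \ref{Lshell}, $X(t)$ is constant from $a^+-\mu_0$ up to this zero, or up to the end of the window. Since $|X-X_\circ|\le At$, the zero exists, and $m^+(t)\to a^+$ as $t\to0$. The constant value is
\[
x^+(t)=Y(t,m^+(t))=\frac{W(t,a^+)-W(t,a^+-\mu_0)}{\mu_0}.
\]
The last expression and the right continuity of $U$ give $\dot x^+=\sigma+o(1)$. With \eqref{Ym} we obtain, for $0<t<t'\le h$,
\[
(\sigma+o(1))(t'-t)=(u_++o(1))(t'-t)+\big(\rho_+^{-1}+o(1)\big)\big(m^+(t')-m^+(t)\big).
\]
This proves \eqref{speed}. Then \eqref{Dedge} follows from \eqref{Ym} and
\[
D(t,a^+)=\int_{a^+}^{m^+(t)}(x^+-Y)\,dm .
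\]

By \eqref{Ym}, $W_f(t)$ is convex on a fixed interval $(a^+,a^++2d)$. Consider a component of $\{D(t)>0\}$ which meets $(m^+(t),a^++d)$. Since $X(t)$ is constant on it, its length is $o(1)$, so it lies in $(a^+,a^++2d)$. On it we would have $W_f>W=\ch W_f$, which contradicts convexity. Thus $D=0$ for $m^+(t)\le m\le a^++d$. Since $m^+$ is continuous, $\Lambda=0$ for $m^+(t)<m\le a^++d$. By continuity in $m$, this holds also at $m^+(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Lemma \ref{Lfront} provides the functions $x^\pm$. We shall use the following consequence of the Cauchy-Schwarz inequality:
\begin{equation}\label{CS}
\min_{\substack{\theta_\pm>0\\ \theta_++\theta_-=1}}\frac{\theta_-P_-+\theta_+P_+}{\theta_+\theta_-}=\big(\sqrt{P_-}+\sqrt{P_+}\big)^2=\frac{\mu_*^2}2 .
\end{equation}

(1) Let $I(t)=[m^-(t),m^+(t)]$, and write $m=\theta_-m^-+\theta_+m^+$ with $\theta_++\theta_-=1$. Let $\psi=\ch U_f$ on $I(t)$. Its slope $\bar v$ is the mean of $v$ over $I(t)$, so $\bar v=\sigma+o(1)$. Differentiation gives
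\[
\psi_t=\ch\F+\theta_+\dot m^+\big(v(m^+)-\bar v\big)+\theta_-\dot m^-\big(v(m^-)-\bar v\big).
\]
By \eqref{chF} and \eqref{speed},
\[
\psi_t-\F\le\tfrac12\theta_+\theta_-\big(\mu^2+o(1)\big)-(1-o(1))\big(\theta_-P_-+\theta_+P_+\big).
\]
If $\mu<\mu_*$ and $h$ is small, the right side is nonpositive by \eqref{CS}. So $\psi$ satisfies \eqref{sub} with $\lambda=0$. We have $\psi=U$ at $t=0$, and also at $m^\pm(t)$ by Lemma \ref{Lfront}. Proposition \ref{Pcomp} now gives $U\ge\psi$ on $I(t)$.

Since $m^+$ increases, $U(t)$ is affine on $[a^+-\mu_0,m^+(t)]$, with slope $\dot x^+$. It lies above $\psi$ and agrees with $\psi$ at $m^+(t)$. Hence $\dot x^+\le\bar v$. In the same way, $\dot x^-\ge\bar v$. Thus $x^+-x^-$ is nonincreasing. It is nonnegative and initially zero, so it vanishes.

(2) Here we take chords over the fixed interval $[a^-,a^+]$, and we write $m=\theta_-a^-+\theta_+a^+$. On this interval $W(0)$ and $U(0)$ are affine. The oscillation of $X(t)$ there is $O(t)$, and so is that of $m-F$. Hence
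\[
\ch W_f-W_f=\tfrac14t^2\theta_+\theta_-\mu^2+O(t^3).
\]
Using $D\ge0$ and \eqref{Dedge}, we find
\[
\ch W-W\ge\ch W_f-W_f-\ch D\ge\frac{t^2}2\Big(\frac{\theta_+\theta_-\mu^2}2-\theta_-P_--\theta_+P_+-o(1)\Big).
\]
If $\mu>\mu_*$, then at the minimizer in \eqref{CS} the right side is at least $ct^2$ for small $h$. The left side is at most $\mu\,(x^+-x^-)$. This proves (2). \qed

\medskip
We record a consequence of the proof. Suppose that $\mu<\mu_*$ for every cluster. The interiors of the windows and of the clusters cover $\R$ modulo $1$. So part (1) and Lemma \ref{Lshell} show that, for $t\le h$,
\begin{equation}\label{aff}
W(t)\text{ is locally affine on }\{D(t)>0\}\text{ and inside the clusters of }X_\circ .
\end{equation}
If there are no clusters, then $h$ is the number given by Lemma \ref{Lshell}. In that case it is the same for all cold ion limits with the given state.

\section{Convergence to the sticky solution}

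We return to the original time variable.

\begin{proof}[Proof of Theorem \ref{T2}]
(1) By compactness, it suffices to show that every cold ion limit $X$ equals $\bar X$ on $[0,T_1]$. Let
\[
W_f^0=W(0)+tU^-(0)+\int_0^t(t-r)\F\,dr,\qquad D^0=W_f^0-W .
\]
The function $D^0$ is nonnegative, convex in $t$, and zero at $t=0$. Call a time $t$ \emph{good} if $W(t)$ is the convex envelope of $W_f^0(t)$. Equivalently, $W(t)$ is locally affine on $\{D^0(t)>0\}$. The good times form a closed set containing $0$. Let $[0,t_0]$ be the largest interval of good times in $[0,T_1]$. By Lemma \ref{Lproj}, $X$ solves \eqref{sticky} on $[0,t_0]$, and so $X=\bar X$ there.

Suppose that $t_0<T_1$. By Proposition \ref{Pcoll} and the hypothesis, the state of $X$ at $t_0$ is regular, with $\mu<\mu_*$ for all clusters. Let $D$ be the function of Section 3 for this initial time. For $t\ge t_0$,
\begin{equation}\label{glue}
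D^0(t)=D^0(t_0)+(t-t_0)\,\partial_t^+D^0(t_0)+D(t).
\end{equation}
Let $m$ not be interior to a cluster of $X(t_0)$. Then $D^0(t_0,m)=0$, and by convexity $D^0(\cdot,m)=0$ on $[0,t_0]$. The collision law gives $\partial_t^+D^0(t_0,m)=0$. So the first two terms on the right of \eqref{glue} vanish at $m$. By \eqref{aff}, all times in $[t_0,t_0+h]$ are good. This contradicts the choice of $t_0$.

(2) The classical solution satisfies \eqref{sticky}, so it equals $\bar X$ on $[0,T_*]$. Its states on this interval, including the one at $T_*$, are regular and have no clusters. The argument above shows that, for every cold ion limit, all times in $[0,T_*]$ are good. One more application of \eqref{aff} and \eqref{glue}, with $t_0=T_*$, extends this to $[0,T_*+h]$. Here $h$ does not depend on the limit, and the convergence follows.

For small $t-T_*>0$, \eqref{semi} shows that $W_f(t)$ is strictly concave near a zero of $X_m(T_*)$. Hence $D(t)>0$ there, and $\bar X(t)$ has a cluster.

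(3) Let $X_0\in\K$ vanish on $[-\frac14,\frac14]$ and have slope $2$ on $[\frac14,\frac34]$. Let $u_0=-\frac18\sin2\pi m$. The collision law turns $(X_0,u_0)$ into a regular state with one cluster per period, for which
\[
\sigma=0,\qquad u_\pm=\mp\tfrac18,\qquad\rho_\pm=\tfrac12,\qquad\mu=\tfrac12>\tfrac14=\mu_* .
\]
So Theorem \ref{T1}(2) applies at $t_0=0$ to every cold ion limit with these data.

On the other hand, on $[-\frac14,\frac14]$ a primitive of the argument of $\Pi$ in \eqref{sticky} is $tU^-(0)+O(t^2)$, and $U^-(0)$ is strictly concave there. On any compact subinterval of $(-\frac14,\frac14)$, this primitive lies strictly above its convex envelope for small $t>0$. So $\bar X(t)$ is constant on that subinterval. Thus $\bar X$ does not agree on $[0,T]$ with any cold ion limit.

Now take smooth $X_0^n\in\K$ with positive derivative such that $X_0^n\to X_0$ in $L^2$. Let $\bar X^n$ be the sticky solution with data $(X_0^n,u_0)$. By Lemma \ref{Lproj}, $\bar X^n\to\bar X$ in $C([0,T];L^2)$. Suppose that assertion (3) fails for each of these data. Then we can find $\kappa_n\le1/n$ with $\sqrt{\kappa_n}\log\sup\rho_0^n\le1$, and entropy solutions $X^{\kappa_n}$ with data $(X_0^n,u_0)$, such that
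\[
\|X^{\kappa_n}-\bar X^n\|_{C([0,T];L^2)}\le1/n .
\]
This sequence satisfies \eqref{data} and converges to $\bar X$ on $[0,T]$, which is a contradiction.
\end{proof}

\section{Appendix}

The splitting \eqref{force} of the field into an ion part and a smoother electron part is in the spirit of \cite{HI}.

\begin{lemma}\label{Lforce}
For $X,\tilde X\in\K$, the following hold:
\begin{enumerate}
\item the Poisson equation has a unique solution $\phi\in H^1(\T)$, and $|\phi|,|\phi_x|\le1$;
\item $F[X]$ is periodic, $|F[X]|\le1$, and $0\le\partial_m(m-F[X])\le3X_m$ as measures;
\item $\|\phi-\tilde\phi\|_{L^1}+\|F[X]-F[\tilde X]\|_{L^2}\le C\|X-\tilde X\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The solution is the minimizer of the strictly convex and coercive functional $\int_\T(\phi_x^2/2+e^\phi)\,dx-\int_\T\phi\,d\rho$. It satisfies $\int_\T e^\phi\,dx=1$, so it vanishes somewhere. Since $\phi_{xx}\le e^\phi$, the oscillation of $\phi_x$ is at most $1$. As $\phi_x$ has mean zero, both bounds follow.

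(2) We have $G(x+1)=G(x)+1$ and $0<G'\le3$. So $F[X]$ is periodic and obeys the stated bounds on its derivative. Its oscillation is at most $1$, and its mean is zero.

(3) The difference $\chi=\phi-\tilde\phi$ solves $-\chi''+b\chi=\rho-\tilde\rho$ with $1/3\le b\le3$. Let $-\zeta''+b\zeta=\operatorname{sgn}\chi$ on $\T$. The maximum principle gives $|\zeta|\le3$. So $|\zeta''|\le10$, and hence $|\zeta'|\le10$. Therefore
\[
\|\chi\|_{L^1}=\int_0^1\big(\zeta(X)-\zeta(\tilde X)\big)\,dm\le10\|X-\tilde X\|_{L^2}.
\]
The oscillation of $G-\tilde G$ is at most $3\|\chi\|_{L^1}$. Also $|G(X)-G(\tilde X)|\le3|X-\tilde X|$. Since $F[X]-F[\tilde X]$ has mean zero, the estimate follows.
\end{proof}

\begin{lemma}\label{Lproj}
Let $Y-m$ be periodic and square integrable. Then $\Pi Y$ is the derivative of the convex envelope on $\R$ of a primitive of $Y$. On each interval $[0,T]$, the equation \eqref{sticky} has a unique solution in $C([0,T];\K)$, and it depends continuously on $(X_0,u_0)$ in $L^2$.
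\end{lemma}

\begin{proof}
The first statement is the periodic version of a formula in \cite{NS}. Let $\mathcal Y$ be a primitive of $Y$, and let $W$ be its convex envelope. Since $\mathcal Y(m+1)-\mathcal Y(m)$ is affine, the function $D=\mathcal Y-W\ge0$ is periodic, and $X=W'$ belongs to $\K$. Moreover, $D$ vanishes on the support of $dX$. For every $Z\in\K$,
\[
\int_0^1(Y-X)(Z-X)\,dm=-\int_{[0,1)}D\,dZ\le0 .
\]
Hence $X=\Pi Y$. The map $\Pi$ is $1$-Lipschitz in $L^2$, and $F$ is Lipschitz by Lemma \ref{Lforce}. The remaining assertions follow by Picard iteration and Gronwall's inequality.
\end{proof}

\end{document}
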